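\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\ol}{\overline}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{Question}[defi]{Question}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}
\newtheorem{ex}[defi]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Quadratic inequalities for quasi-projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
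\keywords{Quasi-projective surfaces, logarithmic genus, logarithmic irregularity, arrangements of curves, balanced metrics}
\subjclass[2020]{Primary 14J10, Secondary 14N20, 14C20}

\begin{abstract}
Let $V$ be the complement, in a smooth complex projective surface $Y$, of $n$ numerically proportional irreducible curves of positive self-intersection, with at most $m\le n/2$ of them through any point. Set $s:=\ol q(V)-q(Y)=n-1$. We prove that $\ol P_1(V)\ge s^2/288-s$ if the curves are numerically equivalent and pairwise transversal, and that $\ol P_1(V)\ge s^2/(1092\sqrt m)-s$ for arbitrary degrees and singularities. The first bound has optimal order and extends to every dimension. For arbitrary plane curves the bound is quadratic as soon as $m\le\eps n/\log n$, for an absolute constant $\eps>0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

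On a projective surface, many independent $1$-forms force many independent $2$-forms, unless the surface is ruled: classically, $p_g\ge q-1$. For a smooth quasi-projective surface $V$ the corresponding invariants are the logarithmic genus $\ol P_1(V)$ and the logarithmic irregularity $\ol q(V)$. Using Bauer's version \cite{Bauer} of the Castelnuovo--de Franchis theorem, Pardini and Tirabassi \cite{PT} proved that $\ol P_1\ge \ol q-1$ if $V$ has maximal Albanese dimension. They also proved that $\ol P_1\ge\frac16(\ol q-5)$ if the Albanese dimension is $1$ and $\ol\kappa\ge0$.

These linear bounds are attained, but in the extremal examples with large $\ol q$ all or almost all $1$-forms come from one pencil. This leaves open the order of growth of $\ol P_1$ for surfaces that are far from being fibred in this way.

\medskip

We study this problem for the $1$-forms that have no projective counterpart, namely those with poles. They arise from numerical relations among the boundary curves. The basic case is $V=Y\setminus(C_1\cup\dots\cup C_n)$, where $Y$ is a smooth projective surface and the $C_i$ are irreducible curves with proportional numerical classes and positive self-intersection. Then
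\[ s:=\ol q(V)-q(Y)=n-1 \]
is the dimension of the torus part of the quasi-Albanese variety. Let $m$ be the largest number of the $C_i$ through one point. For members of a pencil $m=n$. We assume instead that $m\le n/2$.

If the $C_i$ are numerically equivalent and pairwise transversal, we prove (Theorem \ref{thm:transv})
\begin{equation}\label{eq:main1}
\ol P_1(V)\ge \frac{s^2}{288}-s .
\end{equation}
The exponent $2$ is optimal, and the inequality involves neither $Y$ nor the degree or genus of the curves. For arrangements of hypersurfaces on a variety of dimension $k$ we obtain the optimal order $s^k$ (Theorem \ref{thm:higher}).

With no assumption on degrees, singularities or tangencies, we prove (Theorem \ref{thm:general})
\begin{equation}\label{eq:main2}
\ol P_1(V)\ge \frac{s^2}{1092\sqrt m}-s\ \ge\ \frac{s^{3/2}}{1092}-s .
\end{equation}
A version for curves in arbitrary numerical classes is given in Corollary \ref{cor:picard}. Finally, on the plane the factor $\sqrt m$ can be removed in almost the whole range. There is an absolute constant $\eps>0$ such that, for every plane curve with $n$ components (Theorem \ref{thm:plane}),
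\begin{equation}\label{eq:main3}
\ol P_1(V)\ge \eps n^2\qquad\text{if}\quad m\le \eps n/\log n .
\end{equation}
All three inequalities are false in positive characteristic. We do not prove a quadratic bound for \emph{all} open surfaces without a large pencil; this is left as Question \ref{q:general}.

\medskip

For lines in $\pp^2$, a quadratic bound is a form of Beck's theorem \cite{Beck} over $\mathbb C$. It follows from the inequalities of Hirzebruch \cite{Hirz} and Langer \cite[\S 11]{Langer}. These inequalities have been extended to transversal arrangements of curves, see for instance \cite{Pokora,PRS}. The extensions rest on the Bogomolov--Miyaoka--Yau inequality, so they involve the Chern numbers of $Y$ and the genera of the curves. We prove \eqref{eq:main3} along this route, from Langer's theorem.

The proofs of \eqref{eq:main1} and \eqref{eq:main2} are of a different nature, and the canonical class plays no role in the estimates. We embed $Y$ by a large linear system and attach to each curve the linear span of a high multiple of it. We then choose a Hermitian metric for which the orthogonal projections onto these spans are evenly distributed. The spans of the curves through one point share a large subspace, and comparing this with B\'ezout's theorem shows that the curves have many branches at their intersection points. In particular we obtain a Beck theorem which is uniform over all complex surfaces. Tangencies are handled by integrating over the valuative tree.

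The use of a well-chosen metric in incidence problems comes from the work of Dvir--Saraf--Wigderson \cite{DSW} and Dvir--Garg--Oliveira--Solymosi \cite{DGOS} on design matrices. The latter paper treats subspaces, and also parametrized curves with constants depending on the degree. Closest to our argument is the proof by de Borbon and Panov \cite{dBP} of a Hirzebruch-type inequality for hyperplanes by means of balanced metrics. The idea of testing the semistability of spaces of sections filtered by orders of vanishing goes back to Faltings and W\"ustholz \cite{FW}.

\smallskip
\textbf{Conventions:} The ground field is $\mathbb C$, except in Example \ref{ex:charp}. Numerical equivalence is denoted by $\equiv$, and $\OO_x$ is the completed local ring at $x$. Operators on a Hermitian space are given the Hilbert--Schmidt norm $|h|^2=\tr(hh^*)$.

\section{Preliminaries}

Here we reduce the estimate of $\ol P_1$ to a count of branches, and collect the local facts that we need.

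\subsection{Logarithmic invariants}
Let $V$ be smooth of dimension $k$, and let $(X,D)$ be a smooth compactification with simple normal crossing boundary. Then $\ol P_1(V):=h^0(K_X+D)$ and $\ol q(V):=h^0(\Omega^1_X(\log D))$. By \cite{Deligne}, $\ol P_1(V)=\dim F^kH^k(V,\mathbb C)$.

Let $C$ be a reduced curve with $n$ components on a smooth projective surface $Y$, and suppose that their numerical classes span a space of dimension $\rho$. The residue sequence on a log resolution gives
\begin{equation}\label{eq:qbar}
\ol q(Y\setminus C)=q(Y)+n-\rho .
\end{equation}

\begin{lemma}\label{lem:graph}
Let $\Sigma$ be a set of points at which $C$ has at least two branches, and let $R$ be the total number of branches of $C$ at these points. Then
\[ \ol P_1(Y\setminus C)\ge \tfrac12R-n+1 .\]
If $q(Y)=0$, the sum $g$ of the geometric genera of the components of $C$ can be added to the right-hand side.
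\end{lemma}
\begin{proof}
Let $X\to Y$ be a log resolution that blows up every point of $\Sigma$. Let $D$ be the reduced preimage of $C$, and $\Gamma$ its dual graph. The residue sequence and duality give
\[ h^0(K_X+D)=p_g(X)+\dim\operatorname{coker}\bigl(H^1(\OO_X)\to H^1(\OO_D)\bigr).\]
The group $\Pic^0(D)$ is an extension of an abelian variety of dimension $g$ by a torus of dimension $b_1(\Gamma)$. The image of $\Pic^0(X)$ in it is complete, so it has dimension at most $g$. Hence the cokernel has dimension at least $b_1(\Gamma)$, and exactly $b_1(\Gamma)+g$ if $q(Y)=0$.

Contract in $\Gamma$ the trees of exceptional curves. The resulting graph contains a subgraph with $R$ edges and $n+|\Sigma|\le n+R/2$ vertices. So $b_1(\Gamma)\ge R/2-n+1$.
\end{proof}

\subsection{Configurations}
\begin{defi}
A \emph{configuration} on a smooth projective surface $Y$ is a collection of $n\ge2$ effective divisors $T_1\equiv\dots\equiv T_n$, pairwise without common components, with $\delta:=T_1^2>0$.
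\end{defi}
The $T_i$ are nef. They may be reducible or non-reduced, so numerically proportional curves of positive self-intersection give a configuration after multiplication by suitable integers.

We denote by $\Sigma$ the set of points lying on at least two of the $T_i$, and by $f_i$ a local equation of $T_i$. For $x\in\Sigma$, let $n_x$ be the number of the $T_i$ through $x$, and let $r_x\ge n_x$ be the number of branches at $x$ of the support of $\sum T_i$. We set
\[ m:=\max_x n_x,\qquad \tau:=\max_{x,\ i\ne j}(T_i\cdot T_j)_x\le\delta,\qquad R:=\sum_{x\in\Sigma}r_x,\qquad R':=\sum_{x\in\Sigma}n_xr_x .\]

\subsection{Branches and valuations}\label{ssec:val}
For branches $\beta,\gamma$ at a point $x\in Y$ set
\[ [\beta,\gamma]:=\frac{(\beta\cdot\gamma)_x}{\mult\beta\,\mult\gamma}\in[1,\infty].\]
We use two standard facts, for which we refer to \cite[Ch.~3]{FJ}. The first is the ultrametric inequality
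\begin{equation}\label{eq:ultra}
[\beta,\beta']\ge\min\{[\beta,\gamma],[\beta',\gamma]\}.
\end{equation}
The second is that, for every branch $\gamma$ and every real $\alpha>0$, the formula
\[ v_{\gamma,\alpha}(f):=\sum_\beta e_\beta\,\mult\beta\cdot\min\{\alpha,[\beta,\gamma]\},\qquad \operatorname{div}f=\sum_\beta e_\beta\beta, \]
defines a valuation of $\OO_x$. For $\alpha\ge1$ it is the valuation of skewness $\alpha$ on the segment of the valuative tree that ends at $\gamma$. For $\alpha\le 1$ it is $\alpha\cdot\mult_x$.

\begin{lemma}\label{lem:colength}
Let $\mathfrak a\subset\OO_x$ be an ideal of finite colength generated by elements with $v_{\gamma,\alpha}\ge u>0$. Then $\dim\OO_x/\mathfrak a\ge u^2/(2\alpha)$.
\end{lemma}
\begin{proof}
For $a,b\in[0,\alpha]$ we have $\min\{a,b\}\ge ab/\alpha$. So \eqref{eq:ultra} gives $(f\cdot g)_x\ge v_{\gamma,\alpha}(f)v_{\gamma,\alpha}(g)/\alpha$ for all $f,g$. Taking for $f,g$ generators of a minimal reduction of $\mathfrak a$, we see that the multiplicity $e(\mathfrak a)$ is at least $u^2/\alpha$. Lech's inequality \cite{Lech} states that $e(\mathfrak a)\le2\dim\OO_x/\mathfrak a$.
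\end{proof}

\section{Balanced metrics}

In this section we attach to a configuration a family of Hermitian operators. This is the main tool of \S\ref{sec:transv} and \S\ref{sec:general}.

\begin{prop}\label{prop:key}
Let $T_1,\dots,T_n$ be a configuration with $m\le n/2$, and fix $0<c<1/4$. For every integer $t\ge1$ there are a Hermitian vector space $E$ of dimension $N_t=\frac92\delta t^2+O(t)$, subspaces $E_1,\dots,E_n$ of $E$ and self-adjoint operators $h_1,\dots,h_n$ on $E$ such that:
\begin{enumerate}
\item $\sum h_i=0$ and $|h_i|^2\le N_t$;
\item for a unit vector $e\in E$ one has $\langle h_ie,e\rangle\ge c-1$, and $\langle h_ie,e\rangle\ge c$ if $e\in E_i$;
\item for every set $\Lambda$ of at least two indices,
\[ \dim\bigcap_{i\in\Lambda}E_i=\sum_{x\in\Sigma}\dim\OO_x/(f_i^t:i\in\Lambda).\]
\end{enumerate}
\end{prop}

Since $T_i\cdot T_j=\delta$, property (1) yields the inequality on which our estimates are based:
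\begin{equation}\label{eq:bezout}
\sum_{x\in\Sigma}\ \sum_{i\ne j}(T_i\cdot T_j)_x\tr(h_ih_j)=-\delta\sum_i|h_i|^2\le0 .
\end{equation}

The metric is provided by the next lemma. It is a variant of the Kempf--Ness theorem and of the finiteness criterion for Brascamp--Lieb constants, and its proof follows the compactness argument of \cite{BCCT}.

\begin{lemma}\label{lem:metric}
Let $E_1,\dots,E_n$ be subspaces of a complex vector space $E$ of dimension $N$, and let $0<\theta_0<\theta\le 1$. Assume that $\frac1n\sum\dim(W\cap E_i)\le\theta_0\dim W$ for every subspace $W\subseteq E$. Then there is a Hermitian metric on $E$ for which the orthogonal projections $\Pi_i$ onto the $E_i$ satisfy $\frac1n\sum\Pi_i\le\theta\cdot\mathrm{Id}$.
\end{lemma}
\begin{proof}
Fix a reference metric. For a positive definite Hermitian form $g$ on $E$ set
\[ \Phi(g):=\frac1n\sum_i\log\det(g|_{E_i})-\theta\log\det g+\tr g, \]
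where determinants and trace are computed in orthonormal bases for the reference metric.

We claim that $\Phi$ attains its infimum. Take a minimizing sequence. Diagonalize each of its terms $g$ in a reference orthonormal basis, with eigenvalues $e^{\lambda_1}\le\dots\le e^{\lambda_N}$. After passing to a subsequence, these bases converge to a basis $b_1,\dots,b_N$. Let $W_k$ be the span of $b_1,\dots,b_k$, and let $I_i$ be the set of $k$ such that $E_i\cap W_k\ne E_i\cap W_{k-1}$. The Pl\"ucker coordinate of $E_i$ with index $I_i$ is nonzero in the limit basis, so it is eventually bounded away from zero along the sequence. By the Cauchy--Binet formula,
\[ \log\det(g|_{E_i})\ge\sum_{k\in I_i}\lambda_k-O(1).\]
Let $w_k$ be the proportion of indices $i$ with $k\in I_i$. By assumption,
\[ z_k:=\sum_{j\le k}(\theta_0-w_j)=\theta_0k-\frac1n\sum_i\dim(W_k\cap E_i)\in[0,N].\]
Summation by parts gives
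\[ \sum_k(w_k-\theta_0)\lambda_k=-z_N\lambda_N+\sum_{k<N}z_k(\lambda_{k+1}-\lambda_k)\ge-N\max\{\lambda_N,0\}.\]
Therefore
\[ \Phi(g)\ge\sum_k\bigl(e^{\lambda_k}-(\theta-\theta_0)\lambda_k\bigr)-N\max\{\lambda_N,0\}-O(1).\]
So the $\lambda_k$ stay bounded, and the claim follows.

Give $E$ a metric $g$ that minimizes $\Phi$, and let $B\ge0$ be self-adjoint for $g$. Differentiate $\Phi$ at $y=0$ along the path $g((\mathrm{Id}+yB)\,\cdot\,,\cdot)$. The term $\tr g$ has nonnegative derivative, so $\frac1n\sum\tr(\Pi_iB)\le\theta\tr B$. As $B\ge 0$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:key}]
Fix an ample divisor $M$ and set $L:=K_Y+M+3tT_1$. By Kodaira vanishing, $L$ has no higher cohomology, and the same holds after subtracting from $L$ up to three of the divisors $tT_i$. Put
\[ U:=H^0(L),\qquad U_i:=H^0(L-tT_i)\subset U,\qquad E:=U^*,\qquad E_i:=U_i^\perp .\]
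Riemann--Roch gives $\dim E=\frac92\delta t^2+O(t)$.

\smallskip
\noindent{\bf Step 1:} {\em property (3) holds.}

Let $i\ne j$, and let $Z$ be the zero-dimensional scheme $tT_i\cap tT_j$. For $L'=L$ or $L'=L-tT_l$ consider the Koszul sequence
\[ 0\to \OO_Y(L'-tT_i-tT_j)\to\OO_Y(L'-tT_i)\oplus\OO_Y(L'-tT_j)\to\mathcal I_Z(L')\to0 .\]
It shows that $H^1(\mathcal I_Z(L'))=0$ and that $H^0(\mathcal I_Z(L))=U_i+U_j$. Hence
\begin{equation}\label{eq:local}
U/(U_i+U_j)\cong\bigoplus_{x\in Z}\OO_x/(f_i^t,f_j^t),
\end{equation}
and the image of $U_l$ in this quotient is the direct sum of the ideals generated by $f_l^t$. This gives (3).

\smallskip
\noindent{\bf Step 2:} {\em $\frac1n\sum\dim(W\cap E_l)\le\frac34\dim W$ for every subspace $W\subseteq E$.}

Let $d_l$ be the codimension of $W\cap E_l$ in $W$, and let $d$ be the average of the $d_l$. Choose $i\ne j$ with $d_i+d_j\le2d$. Then $W':=W\cap E_i\cap E_j$ has dimension $w'\ge\dim W-2d$.

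The space $E_i\cap E_j$ is dual to \eqref{eq:local}, so it is a direct sum indexed by the points of $Z$. Choose coordinates on each summand, and select $w'$ of these coordinates that are independent on $W'$. A vector of $W'\cap E_l$ has zero component at every point $x\notin T_l$. So the codimension of $W'\cap E_l$ in $W'$, which is at most $d_l$, is at least the number of selected coordinates that belong to points outside $T_l$.

Every point lies outside at least half of the $T_l$. Averaging over $l$ gives $d\ge w'/2\ge\frac12\dim W-d$, that is, $d\ge\frac14\dim W$.

\smallskip
\noindent{\bf Step 3:} {\em construction of the $h_i$.}

By Step 2 and Lemma \ref{lem:metric}, there is a metric on $E$ with $F:=\frac1n\sum\Pi_i\le(1-c)\mathrm{Id}$. Set $h_i:=\Pi_i-F$. These operators add up to zero and have eigenvalues in $[-1,1]$, which gives (1). Property (2) follows from the bound on $F$.
\end{proof}

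\section{The inequality $\ol P_1\ge s^2/288-s$ for transversal curves}\label{sec:transv}

When the curves are pairwise transversal, Proposition \ref{prop:key} can be applied directly.

\begin{thm}\label{thm:transv}
Let $T_1,\dots,T_n$ be a configuration with $m\le n/2$ and $\tau=1$. For $x\in\Sigma$, let $e_x\ge1$ be the number of points common to all the $T_i$ that pass through $x$. Then
\begin{equation}\label{eq:transv}
\sum_{x\in\Sigma}e_xn_x^2\le144\,\delta R,\qquad\text{and hence}\qquad R\ge\frac{n(n-1)}{144}.
\end{equation}
If the $T_i$ are irreducible, their complement $V$ satisfies
\[ \ol P_1(V)\ge\frac{s^2}{288}-s,\qquad s=\ol q(V)-q(Y).\]
\end{thm}

The next examples show that the order is optimal, that some bound on $m$ is needed, and that the result is special to characteristic zero.

\begin{ex}\label{ex:sharp}
The complement of $n$ general hyperplanes in $\pp^k$ has $\ol q=n-1$ and $\ol P_1=\binom{n-1}k$. On the other hand, take $n$ lines in $\pp^2$ of which exactly $n-1$ are concurrent. Their complement is the product of $\mathbb G_m$ and a curve, and it has $\ol P_1=\ol q-1$.
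\end{ex}

\begin{ex}\label{ex:charp}
In characteristic $p$, take the $n=p^2+p+1$ lines of $\pp^2$ defined over $\mathbb F_p$. Then $m=p+1$ and $R=n(p+1)$, and on a log resolution $h^0(K_X+D)=p^3<n^{3/2}$. So for large $p$ the inequalities \eqref{eq:main1} and \eqref{eq:main3}, and the first one in \eqref{eq:main2}, fail.
\end{ex}

\begin{proof}[Proof of Thm.~\ref{thm:transv}]
Take the operators of Proposition \ref{prop:key} and set $h_x:=\sum_{T_i\ni x}h_i$. Since $\tau=1$, inequality \eqref{eq:bezout} gives
\[ \sum_x|h_x|^2\le\sum_x\sum_{T_i\ni x}|h_i|^2\le RN_t .\]
At a point common to all the $T_i$ through $x$, the corresponding $f_i^t$ lie in the $t$-th power of the maximal ideal. So by (3) the space $J_x:=\bigcap_{T_i\ni x}E_i$ has dimension at least $e_xt^2/2$. By (2) we have $\langle h_xe,e\rangle\ge cn_x$ for every unit vector $e\in J_x$. Hence $|h_x|^2\ge c^2n_x^2e_xt^2/2$.

Letting $t\to\infty$ and then $c\to1/4$, we obtain the first inequality of \eqref{eq:transv}. The second one follows from $\sum n_x(n_x-1)=n(n-1)\delta$. The last statement follows from Lemma \ref{lem:graph} and \eqref{eq:qbar}.
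\end{proof}

\subsection{Higher dimension}
We call \emph{arrangement} a collection of at least two distinct smooth irreducible divisors on a smooth variety which, near every point, are given by linear equations in suitable analytic coordinates.

\begin{thm}\label{thm:higher}
For every $k\ge2$ there are constants $\eps_k,c_k>0$ with the following property. Let $D_1\equiv\dots\equiv D_n$ be an arrangement of ample divisors on a smooth projective variety $Y$ of dimension $k$, with no point on more than $\eps_kn$ of them. Then the complement $V$ satisfies $\ol P_1(V)\ge c_kn^k$.
\end{thm}
\begin{proof}
Set $\eps_k:=10^{-3(k-1)}$. Since $D_1$ meets $D_2$, we have $n\ge2000$. For $k=2$, Theorem \ref{thm:transv} gives the statement with $c_2=10^{-3}$. Let $k\ge3$ and argue by induction.

For $j\ne i$, the divisor $D_i\cap D_j$ of $D_i$ is smooth and ample, hence irreducible. Let $\nu_i\le n-1$ be the number of distinct divisors of $D_i$ obtained in this way. Cut $Y$ down to a general complete intersection surface. We get a configuration with $\tau=1$, in which the curves through a point of $T_i\cap T_j$ correspond exactly to the $D_l$ containing $D_i\cap D_j$. So $e_x=\delta$ for all $x$, and $R=\delta\sum\nu_i$. The first inequality of \eqref{eq:transv} now gives $\sum\nu_i\ge n(n-1)/144$.

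It follows that $\nu_i\ge(n-1)/288$ for at least $n/288$ indices. Renumber so that the last $\lceil n/1000\rceil$ indices are among these. For each $j$ in this last group, $D_1,\dots,D_{j-1}$ cut on $D_j$ an arrangement of at least
\[ (n-1)/288-\lceil n/1000\rceil\ge n/1000 \]
numerically equivalent ample divisors, with no point on more than $\eps_{k-1}n/1000$ of them. By induction, its complement $Z_j\subset D_j$ has $\ol P_1(Z_j)\ge c_{k-1}(n/1000)^{k-1}$.

Let $V_j:=Y\setminus(D_1\cup\dots\cup D_j)$. As $V_{j-1}$ is affine, the Gysin sequence reads
\[ H^{k-2}(Z_j)(-1)\to H^k(V_{j-1})\to H^k(V_j)\to H^{k-1}(Z_j)(-1)\to0 .\]
Taking $F^k$, which is exact and kills the first term, we get $\ol P_1(V_j)=\ol P_1(V_{j-1})+\ol P_1(Z_j)$. Summing over the last group of indices proves the statement with $c_k=10^{-3k}c_{k-1}$.
\end{proof}

\section{The inequality $\ol P_1\ge s^2/(1092\sqrt m)-s$ for arbitrary singularities}\label{sec:general}

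We now drop all assumptions on the singularities.

\begin{thm}\label{thm:general}
Every configuration $T_1,\dots,T_n$ with $m\le n/2$ satisfies
\begin{equation}\label{eq:general}
\tau R\ge\frac{n(n-1)}{578}\qquad\text{and}\qquad\sqrt{RR'}\ge\frac{n(n-1)}{546}.
\end{equation}
If the $T_i$ have irreducible support, their complement $V$ satisfies
\[ \ol P_1(V)\ge\frac{s^2}{1092\sqrt m}-s,\qquad s=\ol q(V)-q(Y).\]
\end{thm}

\begin{rmk}
Both inequalities in \eqref{eq:general} have the right order for general lines. Counting pairs of curves gives only $R\ge n(n-1)/(m-1)$, with equality in Example \ref{ex:charp}.

The first inequality gives a quadratic bound for $R$ when the local intersection numbers are bounded. The second gives one in the opposite situation. Suppose that each $T_i$ has one branch at each of its points in $\Sigma$, and that any two of the $T_i$ meet in at most $\lambda$ distinct points. Then $R'\le2\lambda n(n-1)$, so $R\ge n(n-1)/(2\cdot546^2\lambda)$, whatever the orders of contact.
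\end{rmk}

\begin{proof}[Proof of Thm.~\ref{thm:general}]
The bound for $\ol P_1$ follows from \eqref{eq:general}, the inequality $R'\le mR$, Lemma \ref{lem:graph} and \eqref{eq:qbar}. We prove \eqref{eq:general} in four steps.

\smallskip
\noindent{\bf Step 1:} {\em intersection numbers as integrals.}

Let $x\in\Sigma$. Give each branch $\gamma$ of $T_i$ at $x$ the weight $w_\gamma$, equal to $\mult\gamma$ times the coefficient of $\gamma$ in $T_i$. For $\alpha>0$, the condition $[\beta,\gamma]\ge\alpha$ is an equivalence relation on the $r_x$ branches at $x$, by \eqref{eq:ultra}. We call its classes the \emph{clusters} of level $\alpha$. For such a cluster $B$ set
\[ \mu_i(B,\alpha):=\sum_{\gamma\in B,\ \gamma\subset T_i}w_\gamma,\qquad u_i(B,\alpha):=v_{\gamma,\alpha}(f_i)\quad(\gamma\in B).\]
The second number does not depend on the choice of $\gamma\in B$. For a function $\phi$ of $(B,\alpha)$ write
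\[ \int_x\phi:=\int_0^\infty\sum_{B\text{ of level }\alpha}\phi(B,\alpha)\,d\alpha,\qquad\int\phi:=\sum_{x\in\Sigma}\int_x\phi,\qquad\|\phi\|^2:=\int|\phi|^2 .\]
The following relations are immediate from the definitions:
\begin{equation}\label{eq:basic}
\int_x\mu_i\mu_j=(T_i\cdot T_j)_x,\qquad u_i\mu_j\le(T_i\cdot T_j)_x\le\tau\qquad(i\ne j),\qquad\quad \alpha\mu_i\le u_i .
\end{equation}
Moreover, along the clusters containing a fixed branch, $u_i$ is a nondecreasing piecewise linear function of $\alpha$. It tends to $0$ at $0$ and has derivative $\mu_i$.

For fixed $i$ and $x$, consider the nonempty sets of the form $\{\gamma\in B:\gamma\subset T_i\}$. Any two of them are nested or disjoint, so their number is less than twice the number of branches of $T_i$ at $x$. Each of them determines $\mu_i$, and comes from at most one cluster of each level. Thus for every $\sigma>0$
\begin{equation}\label{eq:laminar}
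\int_x\ \sum_{i:\ \alpha\mu_i^2\le\sigma}\mu_i^2\le2\sigma r_x .
\end{equation}

\smallskip
\noindent{\bf Step 2:} {\em removing one curve from each cluster.}

Let $\ell=\ell(B,\alpha)$ be the smallest index at which $u_i(B,\alpha)$ is maximal, and set $\mu:=\sum_{i\ne\ell}\mu_i$. For large $\alpha$ each cluster is a single branch, which lies on $T_\ell$, so $\mu=0$. We claim that
\begin{equation}\label{eq:leader}
\int\sum_{i\ne\ell}\mu_i^2\le2\tau R,\qquad\int\mu_\ell\,\mu\le\tau R .
\end{equation}
For $i\ne\ell$ we have $\alpha\mu_i^2\le u_i\mu_i\le u_\ell\mu_i\le\tau$ by \eqref{eq:basic}. So the first bound follows from \eqref{eq:laminar}.

For the second bound, fix a branch $\gamma\subset T_j$ and follow the clusters containing it. The contribution of $\gamma$ to $\int\mu_\ell\mu$ is $w_\gamma\int_{\{\ell\ne j\}}\mu_\ell\,d\alpha$. The function $\psi:=\max_{i\ne j}u_i$ is nondecreasing and piecewise linear, and $\psi'=\mu_\ell$ almost everywhere on $\{\ell\ne j\}$. So the contribution is at most $w_\gamma\sup\psi$. This is at most $\tau$ by \eqref{eq:basic}, because $w_\gamma\le\mu_j$. Summing over the $R$ branches proves the claim.

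Since $\sum_{i\ne j}\mu_i\mu_j\le\mu^2+2\mu_\ell\mu$, we deduce that
\begin{equation}\label{eq:mass}
n(n-1)\delta\le\|\mu\|^2+2\tau R .
\end{equation}
Now take the operators of Proposition \ref{prop:key} and set $h:=\sum_{i\ne\ell}\mu_ih_i$. We have
\[ \sum_{i\ne j}\mu_i\mu_j\tr(h_ih_j)=|h|^2-\sum_{i\ne\ell}\mu_i^2|h_i|^2+2\mu_\ell\tr(h_\ell h),\]
and $|\tr(h_\ell h)|\le\mu N_t$. The integral of the left-hand side is at most $0$, by \eqref{eq:bezout}. So \eqref{eq:leader} gives
\begin{equation}\label{eq:upper}
\|h\|^2\le4\tau RN_t .
\end{equation}

\smallskip
\noindent{\bf Step 3:} {\em the first inequality.}

For $x\in\Sigma$, the space $\bigcap_{T_i\ni x}E_i$ has dimension at least $t^2/2$. Its unit vectors satisfy $\langle he,e\rangle\ge c\mu$ for every cluster at $x$. Hence $|h|^2\ge c^2\mu^2t^2/2$. Letting $t\to\infty$ and $c\to1/4$ in \eqref{eq:upper} gives $\|\mu\|^2\le576\,\tau\delta R$. As $\delta\ge1$, the first inequality of \eqref{eq:general} follows from \eqref{eq:mass}.

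\smallskip
\noindent{\bf Step 4:} {\em the second inequality.}

Fix $\sigma>0$. Given $(B,\alpha)$, call an index $i\ne\ell$ \emph{heavy} if $u_i^2\ge\sigma\alpha$, and \emph{light} otherwise. Let $\mu'$ be the sum of the $\mu_i$ over the light indices. A light index has $\alpha\mu_i^2\le\sigma$, and at most $n_x$ of the $\mu_i$ are nonzero. By Cauchy--Schwarz and \eqref{eq:laminar},
\[ \|\mu'\|^2\le2\sigma R' .\]

Suppose that there is a heavy index, and let $\Lambda$ consist of $\ell$ and the heavy indices. The ideal $(f_i^t:i\in\Lambda)$ of $\OO_x$ has finite colength, and its generators have valuation at least $t\sqrt{\sigma\alpha}$. By Lemma \ref{lem:colength} and Proposition \ref{prop:key}(3), the space $\bigcap_{i\in\Lambda}E_i$ has dimension at least $\sigma t^2/2$. By Proposition \ref{prop:key}(2), its unit vectors satisfy $\langle he,e\rangle\ge c\mu-\mu'$. Therefore
\[ c\mu\le\mu'+\frac{|h|}{t}\sqrt{\frac2\sigma}\,.\]
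This also holds when no index is heavy, since then $\mu=\mu'$.

Take norms, use \eqref{eq:upper}, and let $t\to\infty$ and $c\to1/4$. We obtain
\[ \tfrac14\|\mu\|\le\sqrt{2\sigma R'}+\sqrt{36\,\tau\delta R/\sigma}\,.\]
Choosing $\sigma$ so that the two terms on the right are equal gives $\|\mu\|^2\le64\sqrt{72\,\tau\delta RR'}$. Finally, $\tau\le\delta$ and $R\le R'$, so \eqref{eq:mass} yields
\[ n(n-1)\le\bigl(64\sqrt{72}+2\bigr)\sqrt{RR'}\le546\sqrt{RR'}. \qedhere \]
\end{proof}

Since reducible divisors are allowed, the theorem also applies to curves in arbitrary classes.

\begin{cor}\label{cor:picard}
Let $C$ be a reduced curve on a smooth projective surface $Y$, with $n$ components whose classes span a space of dimension $\rho$. Assume that $\nu:=\lceil n/\rho\rceil\ge3$, and that no point lies on more than $m\le\nu/2$ components. Then either $C$ contains the supports of $\nu$ fibres of a fibration of $Y$ onto a curve, or
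\[ \ol P_1(Y\setminus C)\ge\frac{\nu(\nu-1)}{1092\sqrt m}-n+1 .\]
\end{cor}
\begin{proof}
Rescale the classes of the components to have degree $1$ with respect to an ample divisor. This gives $n\ge(\nu-1)\rho+1$ rational points in an affine space of dimension $\rho-1$. By Tverberg's theorem \cite{Tverberg}, they can be divided into $\nu$ groups whose convex hulls have a common point, which we may take to be rational. Clearing denominators, we get nonzero effective divisors $T_1\equiv\dots\equiv T_\nu$, supported on $C$ and pairwise without common components.

If $T_1^2>0$, we conclude by Theorem \ref{thm:general} and Lemma \ref{lem:graph}. Otherwise the $T_i$ are pairwise disjoint, and their connected components are nef of square zero. These components have proportional classes by the Hodge index theorem. By \cite[Thm.~2.1]{Totaro}, three or more disjoint connected effective divisors with proportional classes are rational multiples of fibres of one fibration.
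\end{proof}

\section{The inequality $\ol P_1\ge\eps n^2$ for plane curves}

On the plane the genus of a curve is controlled by its degree, and this leads to a stronger result.

\begin{thm}\label{thm:plane}
There is an absolute constant $\eps>0$ with the following property. Let $C\subset\pp^2$ be a reduced curve with $n\ge2$ components, of arbitrary degrees and singularities. If no point lies on more than $m\le\eps n/\log n$ components, then $\ol P_1(\pp^2\setminus C)\ge\eps n^2$.
\end{thm}

We use the following special case of \cite[Thm.~0.3]{Langer}. Let $\Delta=\sum a_iD_i$ be an effective $\mathbb Q$-divisor on a smooth projective surface $X$, with multiplicity at most $1$ at every point (so that the pair is log canonical), and assume that $K_X+\Delta$ is big. Then
\begin{equation}\label{eq:langer}
(K_X+\Delta)^2\le3c_2(X)+6\sum a_ig(D_i)+\frac34\sum_P(\mult_P\Delta)^2 .
\end{equation}
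Here $g$ is the geometric genus, and $P$ runs over the singular points of the support of $\Delta$.

Let $C_i$ be the components of $C$, with degrees $d_i$ and geometric genera $g_i$. Let $k_i$ be the number of branches of $C_i$ at points that lie on another component. For a point $p$, proper or infinitely near, let $\mu_i(p)$ be the multiplicity at $p$ of the strict transform of $C_i$. By the genus formula,
\begin{equation}\label{eq:genus}
\sum_{p:\ \mu_i(p)\ge2}\mu_i(p)^2\le2d_i^2 .
\end{equation}

\begin{lemma}\label{lem:bmy}
Let $I$ be a set of $\nu>0$ indices, and let $a\ge100$ be an integer such that $a_i:=a/(\nu d_i)\le1$ for $i\in I$. Set $m_p:=\sum_{i\in I}a_i\mu_i(p)$, and assume that $\sum_{m_p>1}m_p^2\le a^2/100$. Then
\begin{equation}\label{eq:bmy}
\frac1{10}\le\frac6{a\nu}\sum_{i\in I}\frac{g_i}{d_i}+\frac1{\nu^2}\sum_{i\in I}\Bigl(2+\frac{k_i}{d_i^2}\Bigr).
\end{equation}
\end{lemma}
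\begin{proof}
Let $X\to\pp^2$ be the successive blow-up of all the points with $m_p>1$. There are at most $a^2/100$ of them, so $3c_2(X)\le0.04\,a^2$. The strict transform $\Delta$ of $\sum_I a_iC_i$ has multiplicity at most $1$ everywhere, and
\[ (K_X+\Delta)^2=(a-3)^2-\sum_{m_p>1}(m_p-1)^2\ge0.93\,a^2 .\]
Since $K_X+\Delta$ has positive degree on the pull-back of a line, it is big.

A singular point of the support of $\Delta$ with $\mu_i=1$ lies on another component, so there are at most $k_i$ such points. By B\'ezout's theorem and \eqref{eq:genus},
\[ \sum_P(\mult_P\Delta)^2\le a^2+\sum_{i\in I}a_i^2(2d_i^2+k_i).\]
Substituting in \eqref{eq:langer} and dividing by $a^2$ gives \eqref{eq:bmy}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:plane}]
Since $m\ge2$, taking $\eps$ small forces $n$ to be as large as we wish, and $\eps n\ge1$. Assume that $\ol P_1(\pp^2\setminus C)<\eps n^2$. Lemma \ref{lem:graph} gives $\sum(g_i+k_i)\le4\eps n^2$. So at least $n/2$ components satisfy $g_i+k_i\le8\eps n$, and we call these components good.

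Suppose first that at least $n/4$ good components have degree at least $n$. Let $I$ be the set of these, and take $a=100$. Then $m_p\le100m/\nu\le1$ for all $p$, so Lemma \ref{lem:bmy} applies. The right-hand side of \eqref{eq:bmy} is at most $\eps+12/n$, a contradiction.

So at least $n/4$ good components have degree less than $n$. Divide them into at most $2\log n$ groups according to the power of two $d$ such that $d\le d_i<2d$. Some group $I$ has
\[ \nu=|I|\ge\max\Bigl\{\frac n{16\log n},\ \frac n{16d}\Bigr\},\]
since otherwise the groups would have fewer than $n/8+n/8$ elements in all. In particular $m/\nu\le16\eps$. Take $a=1000d$, so that $a_i\le1000/\nu\le1$.

The curves with $\mu_i(p)=1$ contribute at most $1000m/\nu\le1/2$ to $m_p$. So, if $m_p>1$, at least half of $m_p$ comes from curves with $\mu_i(p)\ge2$. There are at most $m$ such curves at each $p$. By Cauchy--Schwarz and \eqref{eq:genus},
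\[ \sum_{m_p>1}m_p^2\le4m\sum_{i\in I}2a_i^2d_i^2=\frac{8m}{\nu}a^2\le\frac{a^2}{100}.\]
Thus Lemma \ref{lem:bmy} applies again. We have $g_i/d_i\le d$ and $k_i/(\nu d_i^2)\le128\eps$. So the right-hand side of \eqref{eq:bmy} is at most $0.006+2/\nu+128\eps$, which is less than $1/10$ for small $\eps$. This contradiction proves the theorem.
\end{proof}

\begin{Question}\label{q:general}
Is there an absolute constant $c>0$ such that $\ol P_1(V)\ge c\,\ol q(V)^2$ for every smooth quasi-projective surface $V$ with no dominant morphism to a curve of logarithmic genus greater than $\ol q(V)/2$?

Our arguments do not cover boundaries with points that lie on almost all the components, or with few numerical relations compared with the number of components. We also do not know whether the factor $\sqrt m$ in Theorem \ref{thm:general} can be removed on an arbitrary surface.
\end{Question}

\end{document}
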